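# Regularizing piecewise actions by counting pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornulier's regularization theorem says that a transfixing partial action on a Hausdorff space with a geometric structure becomes a genuine structure-preserving action on a Hausdorff space after finitely many points are removed and added. The published proofs pass through a possibly non-Hausdorff space and then apply B. H. Neumann's lemma on coverings by cosets. We give a short self-contained proof, in full generality, that uses neither: only finitely many pairs of points can cause trouble, and we delete them.

## 1. The theorem and what is new

### Setting

Let $S$ be a pseudogroup on a topological space $A$. An *$S$-space* is a topological space covered by charts with values in $A$, whose changes of charts are locally in $S$. An *$S$-isomorphism* is a homeomorphism that is locally in $S$ when read in charts.

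A *partial action* of a group $G$ on an $S$-space $X$ is a family of $S$-isomorphisms $\alpha_g\colon D_g\to D_{g^{-1}}$ between open subsets of $X$ such that
$$\alpha_1=\mathrm{id}_X,\qquad \alpha_{g^{-1}}=\alpha_g^{-1},\qquad \alpha_{gh}\text{ extends }\alpha_g\circ\alpha_h .$$
An equation $\alpha_g(y)=y'$ always includes the assertion that $y\in D_g$.

For $Y\subset X$, the *universal globalization* $\hat Y$ is the quotient of the set $G\times Y$ by
$$(g,y)\sim(h,y')\iff \alpha_{h^{-1}g}(y)=y'.$$
The three axioms give reflexivity, symmetry and transitivity. The group acts on the first factor, and $y\mapsto[1,y]$ embeds $Y$ in $\hat Y$. We use $\hat Y$ only as a $G$-set.

Following [C1, §3.C], $G$ *transfixes* $X$ if $\hat Y\smallsetminus Y$ is finite for some cofinite $Y\subset X$, or equivalently if some invariant $Z\subset\hat X$ has finite symmetric difference with $X$. Take $Z=\hat Y$ in the first case and $Y=X\cap Z$ in the second. Either way we get **a $G$-set $Z$ and a common cofinite subset $Y$ of $X$ and $Z$** such that
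$$gy=y'\iff\alpha_g(y)=y'\qquad(g\in G,\ y,y'\in Y).\tag{1}$$
This is all that we use of the hypothesis.

**Theorem A** (Cornulier). *Suppose that a group $G$ acts partially on a Hausdorff $S$-space $X$ and transfixes it. Then there are a Hausdorff $S$-space $X'$, an action of $G$ on $X'$ by $S$-automorphisms, and a common cofinite subset $Y'$ of $X$ and $X'$ such that:*

- *(a) $X$ and $X'$ induce the same topology and $S$-structure on $Y'$;*
- *(b) for $g\in G$ and $y,y'\in Y'$, we have $gy=y'$ if and only if $\alpha_g(y)=y'$;*
- *(c) $X'=GY'$.*

*Moreover, one can require that every finite orbit of $X'$ lies in $Y'$.*

This is the main theorem of [C1], Theorem 6.7. The identity of $Y'$ is the "cofinite $S$-preserving $G$-biequivariant isomorphism" required there. By (b) and (c), the map $[g,y]\mapsto gy$ identifies the universal globalization of $Y'$ with $X'$, which gives the formulation in [C1, Theorem 2.2].

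### Previous proofs

The proof in [C1] has three stages.

1. Topologize $\hat X$, following Abadie [A] and Kellendonk–Lawson [KL]. Show that it is $T_1$, and extend the $S$-structure to it (3.5, 3.6, 4.20, 4.21).
2. Distinguish finite from infinite orbits. Apply P. M. Neumann's separation lemma [N2], which rests on B. H. Neumann's theorem [N1] that no group is a finite union of cosets of subgroups of infinite index (4.6).
3. Extract an invariant open Hausdorff subset (4.7–4.9).

The simplest proof I know of is in Cornulier's later note [C2, Propositions 2.3 and 2.5, Theorem 3.1]. It is written for groups with Property FW acting on affine or projective curves, though its method is general. It quotes both the topological globalization theorem and Neumann's lemma. Both papers describe the passage through non-Hausdorff spaces as needed ([C1, Remark 4.22], [C2, Warning 2.6]).

Related results were proved by Lodha, Matte Bon and Triestino [LMT] for continuous actions, and by Guelman and Militon [GM] for a single generalized interval exchange.

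### What is new

The new step is the following observation. If the translates of $Y$ cover $Z$, then **at most $|Z\smallsetminus Y|^2$ pairs of points fail to lie in a common translate of $Y$**. Its proof takes two sentences and uses no group theory. It replaces both Neumann lemmas, and finite orbits now matter only for the optional last clause of the theorem.

We delete these pairs before introducing a topology. The only space we construct is therefore the final Hausdorff one, and the $T_1$ lemma and the extraction of an open subset disappear. Section 2 is the entire proof, and it quotes no result.

Two ingredients are old. Transporting charts by a group action is standard. Proving separation by moving two points into $X$ is Cornulier's idea. The closest precedent for our count is his lemma on noetherian spaces [C3, Lemma 3.1], proved for birational actions by a descending chain argument and two successive shrinkings. Applied to the cofinite topology, it would also give property (2) below, though not the finiteness of the set of bad pairs.

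Section 3 deduces the continuous, affine and projective forms of the theorem. Section 4 is an optional complement. It starts from a bound $N$ on the number of singularities, and shows that removing at most $2N$ points and adding at most $2N$ suffices. To my knowledge this estimate is new.

## 2. Proof of Theorem A

Take $Y$ and $Z$ as in (1). Replacing $Z$ by $GY$, we may assume that the translates of $Y$ cover $Z$. Each translate misses exactly $n=|Z\smallsetminus Y|$ points of $Z$.

**Step 1: delete the bad pairs.** Call a pair of points of $Z$ *bad* if no translate of $Y$ contains both.

For each $a\in Z\smallsetminus Y$, choose a translate $Y_a$ containing $a$. A bad pair has a point $a\in Z\smallsetminus Y$, and its other point lies in $Z\smallsetminus Y_a$, so there are at most $n^2$ bad pairs.

The union $B$ of the bad pairs is thus finite, and it is $G$-invariant because $G$ permutes the translates of $Y$. For the last clause of the theorem, add to $B$ the finite orbits that meet $Z\smallsetminus Y$; there are at most $n$ of them. Put
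$$X'=Z\smallsetminus B,\qquad Y'=Y\smallsetminus B.$$
Then $Y'$ is cofinite in both $X$ and $X'$, and (b) holds by (1). Since $gY\smallsetminus B=gY'$,
$$\text{any two points of }X'\text{, equal or not, lie in a common translate of }Y'.\tag{2}$$
In particular (c) holds.

**Step 2: transport the charts.** The set $Y'$ is cofinite in the Hausdorff space $X$, hence open. So it is a Hausdorff $S$-space.

Declare $U\subset X'$ open if $Y'\cap g^{-1}U$ is open in $X$ for every $g\in G$. This is a $G$-invariant topology. For $U\subset Y'$, property (b) gives
$$Y'\cap g^{-1}U=Y'\cap\alpha_g^{-1}(U).$$
So if $U$ is open in $X$, it is open in $X'$. The converse is the case $g=1$. Thus $Y'$ is open in $X'$ and keeps its topology.

By (2), any two points of $X'$ lie in a Hausdorff open subset $gY'$. Hence $X'$ is Hausdorff.

As charts of $X'$, take the maps $c\circ g^{-1}$, where $g\in G$ and $c$ is a chart of $Y'$. Their domains cover $X'$ by (c). By (b), the changes of charts are
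$$(c'\circ h^{-1})\circ(c\circ g^{-1})^{-1}=c'\circ\alpha_{h^{-1}g}\circ c^{-1},$$
which are locally in $S$. This atlas is $G$-invariant and contains the atlas of $Y'$. So $G$ acts by $S$-automorphisms, and (a) holds. ∎

## 3. The other forms of the theorem

### Continuous actions

In [C1, Proposition 4.10], the continuous case calls on Neumann's lemma a second time. Here it follows from (2).

**Corollary 1.** *In Theorem A, suppose also that $G$ has an action $\beta$ on $X$ by homeomorphisms, with $\beta_g$ extending $\alpha_g$. Then $X'$ can be taken to be a $\beta$-invariant cofinite subspace of $X$, with the action $\beta$ and with an $S$-structure equal to the original one on $Y'$. If $\beta$ has no finite orbit, this subspace is all of $X$.*

*Proof.* Take $X'$ from Section 2. Define $\pi\colon X'\to X$ by $\pi(gy)=\beta_g(y)$ for $y\in Y'$. This is well defined: $gy=hy'$ implies $\alpha_{h^{-1}g}(y)=y'$, and hence $\beta_g(y)=\beta_h(y')$.

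The map $\pi$ is equivariant and is an open embedding on each $gY'$. By (2) it is injective. It therefore identifies $X'$ with an invariant subspace of $X$ containing $Y'$. The complement of this subspace is finite and invariant. ∎

### Piecewise groups

Let $X$ be a Hausdorff $S$-space without isolated points. Let $\mathrm{PC}_S(X)$ be the group of $S$-isomorphisms between cofinite subsets of $X$, modulo agreement on a cofinite subset.

Cofinite subsets of $X$ are open and dense. So two representatives of $g\in\mathrm{PC}_S(X)$ agree wherever both are defined, and so do their inverses. The union $\alpha_g$ of all representatives is therefore itself a representative. Since it is the largest one, the $\alpha_g$ satisfy the axioms of a partial action.

Theorem A now conjugates every transfixing subgroup of $\mathrm{PC}_S(X)$ into the group of $S$-automorphisms of some $X'$. If the subgroup consists of homeomorphisms of $X$, these extend the $\alpha_g$ by density, and Corollary 1 gives [C1, Theorem 2.3].

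For $H\le G$, the pair $(G,H)$ has *relative Property FW* if the following holds: whenever a subset $E$ of a $G$-set has $E\triangle gE$ finite for all $g\in G$, it differs by finitely many points from an $H$-invariant subset.

**Corollary 2** ([C1, Theorems 1.4 and 1.6]). *Let $X=\mathbf R/\mathbf Z$, let $S$ be the affine or the projective pseudogroup, and let $G=\mathrm{PC}_S(X)$. Suppose that $(G,H)$ has relative Property FW. Then a piecewise $S$-isomorphism conjugates $H$ into the automorphism group of a Hausdorff $S$-curve $X'$ covered by finitely many charts with bounded images in $\mathbf R$.*

*If $H$ consists of homeomorphisms, the conjugacy can be taken to be a homeomorphism $X\smallsetminus F\to X'$, with $F$ finite and $H$-invariant. If in addition $S$ is affine and $H$ is infinite, then $F=\varnothing$.*

*Proof.* In the $G$-set $\hat X$, the set $X\smallsetminus g^{-1}X=X\smallsetminus D_g$ is finite for every $g$. Hence every $X\triangle gX$ is finite, and $H$ transfixes $X$. Apply Theorem A to $H$. Since $X'\smallsetminus Y'$ is finite, finitely many translates of $Y'$ cover $X'$, which gives the assertion about charts. In the continuous case apply Corollary 1.

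Finally, suppose that $S$ is affine and $F\neq\varnothing$. Then $X'$ is a finite union of disjoint open arcs. Continuing a chart along one of them gives a locally affine map to $\mathbf R$ that is locally injective, hence injective. Its image is a bounded interval, because near each end of the arc it is an affine function of the standard coordinate.

A bounded interval has only two affine automorphisms, so the automorphism group of $X'$ is finite. As $H$ acts faithfully on the dense set $X\smallsetminus F$, it is finite. ∎

The further applications in [C1, C2], such as the absence of infinite Kazhdan subgroups, combine Corollary 2 with a study of the automorphism groups of curves. That part is unchanged.

## 4. Complement: a bounded number of singularities

Transfixing is equivalent to $\sup_g|X\smallsetminus D_g|<\infty$, by a theorem of Brailovsky, Pasechnik and Praeger [BPP]. If boundedness is taken as the hypothesis, that theorem need not be quoted either. One averaging argument replaces both it and Step 1.

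The averaging is a form of the folklore circumcentre proof of [BPP]; see [C4], which also records P. M. Neumann's optimal bound for invariant sets. The added point is that two strict majorities overlap, and this gives the Hausdorff property.

**Theorem B.** *Let $G$ act partially on a Hausdorff $S$-space $X$, with $|X\smallsetminus D_g|\le N$ for all $g$. Then there are $X'$ and $Y'$ as in Theorem A(a)–(c) with*
$$|X\smallsetminus Y'|\le 2N,\qquad |X'\smallsetminus Y'|\le 2N.$$

*Proof.* In $\hat X$, the sets $X\smallsetminus gX$ and $gX\smallsetminus X$ each have at most $N$ points. Let $C$ be the set of finite convex combinations of the indicator functions of the translates $gX$. Every $p\in C$ satisfies
$$\sum_{z\in X}(1-p(z))\le N,\qquad\sum_{z\notin X}p(z)\le N,\tag{3}$$
$$p(a)+p(b)\le1\quad\text{if no translate of $X$ contains both $a$ and $b$.}\tag{4}$$

The function $V(p)=\sum_z p(z)(1-p(z))$ on $C$ is $G$-invariant. By (3), its supremum $M$ is finite. For $p,q\in C$,
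$$\sum_z(p(z)-q(z))^2=4V\Big(\frac{p+q}2\Big)-2V(p)-2V(q)\le 4M-2V(p)-2V(q).$$
So all sequences $(p_i)$ in $C$ with $V(p_i)\to M$ converge pointwise to one and the same function $f$. It is invariant, since $G$ permutes these sequences. It satisfies (4), and also (3), by passing to the limit in finite partial sums.

Put $X'=\{f>1/2\}$ and $Y'=X\cap X'$. The set $X'$ is invariant, and (3) gives the two bounds. By (4), any two points of $X'$ lie in some $gX\cap X'=gY'$, which is (2). Property (b) holds by the definition of $\hat X$. Now apply Step 2. ∎

**The factor 2 in the first bound is optimal.** Let $W=(-1,1)\cup(2,3)$. Let $\sigma$ be the involution of $W\smallsetminus\{0\}$ that fixes $(-1,0)$ pointwise and exchanges $x\in(0,1)$ with $x+2$.

Take $G=(\mathbf Z/2)^k$ and $N=2^{k-1}$. Let $X$ be a disjoint union of copies $W_\chi$ of $W$, one for each of the $2N-1$ nontrivial characters $\chi$ of $G$. Let $g$ act on $W_\chi$ by the identity if $\chi(g)=1$, and by $\sigma$ otherwise. Each $g\ne1$ is then undefined at exactly $N$ points.

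Suppose that $Y'$ contains the point $0$ of some $W_\chi$, and choose $g$ with $\chi(g)=-1$. In $X'$, the element $g$ fixes all negative points near this $0$. Since $X'$ is Hausdorff, $g$ fixes $0$, contradicting (b). Hence $|X\smallsetminus Y'|\ge 2N-1$.
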